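\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Daugavet space containing no direct sum of two Daugavet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a separable Banach space with the Daugavet property such that,
whenever two of its subspaces form a direct sum, one of them has both the
Radon--Nikod\'ym and the Schur property. We also find continuum many Daugavet
spaces, no two of which share a subspace without the Radon--Nikod\'ym property.
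\end{abstract}

\section{Introduction.}

All Banach spaces below are real, and subspaces are closed. A nonzero space
$X$ is a \emph{Daugavet space} if the equation
\begin{equation}\label{DE}
\|Id+T\|=1+\|T\|
\end{equation}
holds for every rank-one operator $T$ on $X$. Subspaces $Y$ and $Z$
\emph{form a direct sum} if $Y\cap Z=\{0\}$ and $Y+Z$ is closed. An
infinite-dimensional space is \emph{hereditarily indecomposable} (HI) if no
two of its infinite-dimensional subspaces form a direct sum. We write RNP for
the Radon--Nikod\'ym property. A space has the \emph{Schur property} if its
weakly null sequences are norm null.

We ask what structure equation (\ref{DE}) forces a space to contain. Must a
Daugavet space contain two Daugavet spaces in direct sum? Must it contain a
member of some fixed countable list of Daugavet spaces? We show that both
answers are negative, and that they remain so when we look only for subspaces
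that fail the RNP.

Shvidkoy \cite{Shv1} described the largest linear space of operators on $L_1$
that satisfy (\ref{DE}) on every band $L_1(A)$. His description rests on the
fact that $L_1$ splits, everywhere and indefinitely, into pieces of the same
kind. For general Daugavet spaces, Kadets, Shvidkoy, Sirotkin and Werner
\cite{KSSW} proved that they contain $\ell_1$, fail the RNP, and do not embed
into a space with an unconditional basis. Kadets and Werner \cite{KW},
refining a construction of Bourgain and Rosenthal \cite{BR}, showed that they
can have the Schur property. Koszmider's indecomposable $C(K)$ spaces
\cite{Kos} are Daugavet spaces, but they contain $C[0,1]\oplus C[0,1]$.
Recently Hamad \cite{Ham} characterized the separable spaces that admit a
Daugavet renorming.

Since it contains $\ell_1$, a Daugavet space cannot be HI like the space of
Gowers and Maurey \cite{GM}. Our example is HI except for subspaces that share
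the RNP and the Schur property with $\ell_1$. A relative HI property of a
different kind, modulo separable subspaces, was obtained by Lopez-Abad and
Todorcevic \cite{LT}.

The space is built by the interpolation method of Davis, Figiel, Johnson and
Pe\l czy\'nski \cite{DFJP}, in the HI form due to Argyros and Felouzis
\cite{AF}. There one interpolates a thin set, so that no infinite-dimensional
subspace is normed by finitely many coordinates. This cannot be done inside a
Daugavet space. The new step is a scale of norms on $L_1$ that is thin on
every subspace without the RNP, and yet leaves enough of $L_1$ for Hamad's
criterion to apply. Its proof uses two familiar devices: passing to a slice on
which a norm is almost maximal, and Maurey's empirical sampling.

\section{Main result.}

We use three known results.

\begin{itemize}
\item[(A)] \cite[Theorem 1.1]{Ham} A separable Banach space has an equivalent
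Daugavet norm if and only if it contains a nonempty bounded convex set $A$
with the following property. For every sequence $(S_k)$ of slices of $A$ there
are $a_k\in S_k$ and $c>0$ such that $\|\sum\alpha_ka_k\|\ge c\sum|\alpha_k|$
for all finite sequences of scalars $(\alpha_k)$.

\item[(B)] \cite[Section 6]{AF} For every sequence $(X_j)$ of separable Banach
spaces there is a Banach space having $(X_j)$ as a Schauder decomposition, in
which every normalized block sequence spans an HI space. The norm of each
$X_j$ is preserved, and the decomposition may be taken bimonotone.

\item[(C)] \cite[Section 5.1]{BL} A space without the RNP contains a bounded
$\delta$-bush. That is, for some $\delta>0$ there is a uniformly bounded
martingale $(z_k)$ with values in the space, adapted to finite
$\sigma$-algebras, such that $\|z_{k+1}-z_k\|\ge\delta$ everywhere.
\end{itemize}

Put $b_1=8$. Having chosen $b_1,\dots,b_n$, put $m_n=b_n^{8^n}$ and let
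$b_{n+1}$ be a power of $2$ with
\begin{equation}\label{growth}
b_{n+1}\ge\prod_{k\le n}(3m_k^2)^{m_k}.
\end{equation}
In particular $m_{n+1}\ge b_{n+1}\ge 8m_n$ and $b_n\ge8^n$. For $j,n\ge1$ set
$$N_{j,n}=b_n^{8^j}.$$
Let $\cP_n$ be the partition of $[0,1)$ into $m_n$ equal half-open intervals.
Let $V$ be the space of functions that are $\cP_n$-measurable for some $n$,
and write $\langle\varphi,f\rangle=\int\varphi f$.

A \emph{$j$-chain} is a sequence of functions $(\varphi_n)_{n\ge0}$ with
$\varphi_0=0$ such that, for every $n\ge1$,
\begin{itemize}
\item $\varphi_n$ is $\cP_n$-measurable and $|\varphi_n|\le1$;
\item $\varphi_n$ differs from $\varphi_{n-1}$ on at most $N_{j,n}$ intervals
of $\cP_n$.
\end{itemize}
A finite initial part of a chain can always be continued by repeating its last
term. Let $K_j$ be the set of all terms of all $j$-chains, and put
$$p_j(f)=\sup_{\varphi\in K_j}\langle\varphi,f\rangle,\qquad f\in V.$$
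The set $K_j$ is symmetric and contains $\chi_I$ for every $I\in\cP_n$. Hence
the $p_j$ are norms, and $p_1\le p_2\le\dots\le\|\cdot\|_{L_1}$. Let $X_j$ be
the completion of $(V,p_j)$.

Let $\cX$ be any Banach space having $(X_j)$ as a bimonotone Schauder
decomposition, with the norm of each $X_j$ preserved. Denote by $R_j$ the
projection onto the first $j$ coordinates. We identify $f\in V$ with
$(2^{-j}f)_{j\ge1}\in\cX$, and we define $\Delta(\cX)$ to be the closure of
$V$ in $\cX$. This space is separable, and $\|f\|\le\|f\|_{L_1}$ for $f\in V$.
The seminorms $p_j$ and the functionals $\langle\varphi,\cdot\rangle$,
$\varphi\in V$, extend by continuity to $\Delta(\cX)$. The formula for $p_j$
remains valid there, and
\begin{equation}\label{coord}
\|R_jx\|\le p_j(x)\le2^j\|x\|,\qquad x\in\Delta(\cX).
\end{equation}

\begin{theorem}\label{main}
There is a separable Daugavet space $X$ with the following properties.
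\begin{enumerate}
\item[(i)] If two subspaces of $X$ form a direct sum, then one of them has
both the RNP and the Schur property.
\item[(ii)] Every subspace of $X$ either has both of these properties or
contains an HI space.
\end{enumerate}
Moreover, if $F$ is $c_0$ or $\ell_p$ with $1<p<\infty$, there is a separable
Daugavet space $X_F$ in which every subspace either has both the RNP and the
Schur property or contains an isomorphic copy of $F$.
\end{theorem}

All of these spaces are renormings of spaces $\Delta(\cX)$. The theorem will
follow from the next statement, which holds for every choice of $\cX$.

\begin{proposition}\label{aux}
Let $Y$ be a subspace of $\Delta(\cX)$. Suppose that for some $j$ the seminorm
$p_j$ is an equivalent norm on $Y$. Then $Y$ has the Schur property and the
RNP.
\end{proposition}

We first fix some notation. For $x\in\Delta(\cX)$ and $I\in\cP_n$ write
$x(I)=\langle\chi_I,x\rangle$. Define the head and tail seminorms
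\begin{align*}
h_s(x)&=\sum_{I\in\cP_s}|x(I)|,\\
t_{j,s}(x)&=\sup\{|\langle\varphi_m-\varphi_s,x\rangle|:
(\varphi_n)\text{ is a $j$-chain},\ m>s\}.
\end{align*}
Then
\begin{equation}\label{headtail}
p_j(x)\le h_s(x)+t_{j,s}(x)\qquad\text{and}\qquad
\lim_{s\to\infty}t_{j,s}(x)=0.
\end{equation}
The inequality is clear. For $f\in V$ and $s\ge j$ we have
$$t_{j,s}(f)\le2\|f\|_\infty\sum_{n>s}\frac{N_{j,n}}{m_n}
\le2\|f\|_\infty\sum_{n>s}\frac1{b_n}.$$
Since $t_{j,s}\le2p_j$, the limit in (\ref{headtail}) follows by density.

Chains can be spliced. Let $i\ge j$, let $\psi$ be the $s$-th term of an
$i$-chain, and let $(\varphi_n)$ be a $j$-chain. For $n>s$ let $E_n$ be the
set on which $\varphi_k\ne\varphi_{k-1}$ for some $s<k\le n$. For either
choice of sign, the functions
\begin{equation}\label{splice}
\psi\,(1-\chi_{E_n})\pm\tfrac12(\varphi_n-\varphi_s),\qquad n>s,
\end{equation}
continue the chain of $\psi$ as an $i$-chain. Indeed, the two summands are
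disjointly supported and bounded by $1$, and at step $n$ they change only
where $\varphi_n\ne\varphi_{n-1}$.

Now fix $j$, integers $s<L$, and a function $\psi$ that is the $s$-th term of
a $(j+1)$-chain. A \emph{system} is a family $\cU=(\cU_n)_{s<n\le L}$ with
$\cU_n\subset\cP_n$ and $\#\cU_n\le N_{j+1,n}$. We write $\cV\subset\cU$ if
$\cV_n\subset\cU_n$ for all $n$. Let $U_n$ be the union of all the intervals
in $\cU_{s+1},\dots,\cU_n$, and put
\begin{gather*}
M(x,\cU)=\langle\psi\chi_{U_L},x\rangle,\qquad
e(x)=1-\langle\psi,x\rangle,\\
r(x,\cU)=\sum_{s<n\le L}N_{j,n}\max_{I\in\cP_n\setminus\cU_n}|x(I)|,
\end{gather*}
where a maximum over the empty set is $0$. The next lemma says that a vector
which is almost normed by $\psi$ behaves like a positive measure, with
$M(x,\cU)$ in the role of the mass of $U_L$.

\begin{lemma}\label{mass}
Let $\cU$ be a system and $x\in\Delta(\cX)$. Then
\begin{enumerate}
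\item[a)] $|M(x,\cU)|\le p_{j+1}(x)$ and $|M(x,\cU)|\le t_{j+1,s}(x)$.
\end{enumerate}
If in addition $p_{j+1}(x)\le1$, then
\begin{enumerate}
\item[b)] $M(x,\cV)\le M(x,\cU)+e(x)$ for every system $\cV\subset\cU$;
\item[c)] $t_{j,s}(x)\le2M(x,\cU)+4e(x)+2r(x,\cU)+t_{j,L}(x)$.
\end{enumerate}
\end{lemma}

\emph{Proof.} For a), use the $(j+1)$-chain that is $0$ up to step $s$ and
equals $\psi\chi_{U_n}$ at step $n$ for $s<n\le L$.

For b), let $V_n$ be defined from $\cV$ as $U_n$ is from $\cU$. The functions
$\psi\,(1-\chi_{U_n}+\chi_{V_n})$, $s<n\le L$, continue the chain of $\psi$ as
a $(j+1)$-chain. Hence $\langle\psi,x\rangle-M(x,\cU)+M(x,\cV)\le1$.

For c), take a $j$-chain $(\varphi_n)$ and $s<m\le L$. Testing $x$ against the
two functions (\ref{splice}) with $n=m$ gives
$$|\langle\varphi_m-\varphi_s,x\rangle|
\le2\langle\psi\chi_{E_m},x\rangle+2e(x).$$
Consider the intervals $I\in\cP_n$, $s<n\le m$, on which
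$\varphi_n\ne\varphi_{n-1}$. The set $E_m$ is the disjoint union of the
maximal ones. The maximal intervals that belong to $\cU$ form a system
$\cV\subset\cU$. At most $N_{j,n}$ of the other maximal intervals lie in
$\cP_n$, and $\psi$ is constant on each of them. So by b),
$$\langle\psi\chi_{E_m},x\rangle\le M(x,\cV)+r(x,\cU)
\le M(x,\cU)+e(x)+r(x,\cU).$$
For $m>L$ we write
$\varphi_m-\varphi_s=(\varphi_m-\varphi_L)+(\varphi_L-\varphi_s)$, which adds
at most $t_{j,L}(x)$. $\Box$

\bigskip
\emph{Proof of Proposition \ref{aux}.} We begin with the Schur property.
Suppose that $(y_k)\subset Y$ is weakly null and $p_j(y_k)\ge c>0$ for all
$k$. We build a $j$-chain $(\psi_n)$ in stages.

Suppose it is defined up to step $s$. Choose $k$, larger than the indices
already used, with $h_s(y_k)<c/4$. By (\ref{headtail}) there are a $j$-chain
$(\varphi_n)$ and $m>s$ with $|\langle\varphi_m-\varphi_s,y_k\rangle|>3c/4$.
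One of the two continuations (\ref{splice}) then gives
$|\langle\psi_m,y_k\rangle|>3c/8$. Keep the chain constant from step $m$ to a
step $s'$ with $t_{j,s'}(y_k)<c/8$, and start the next stage from $s'$.

By (\ref{headtail}), $x\mapsto\lim_n\langle\psi_n,x\rangle$ is a well-defined
functional dominated by $p_j$. Its modulus is at least $c/4$ on infinitely
many $y_k$, which is a contradiction.

We turn to the RNP. By (\ref{coord}) and the hypothesis, there is a constant
$C$ such that
\begin{equation}\label{equiv}
p_{j+1}(y)\le Cp_j(y),\qquad y\in Y.
\end{equation}
Suppose that $Y$ fails the RNP, and take a martingale $(z_k)$ as in (C).
Rescale it so that the supremum of $p_{j+1}$ over all its values is $1$. There
is $c>0$ such that $p_j(z_{k+1}-z_k)\ge c$ everywhere. Fix $\eps>0$. We shall
construct a random vector $v-u\in Y$ with
$$\E\,p_j(v-u)\le16\eps\qquad\text{and}\qquad
\E\,p_{j+1}(v-u)\ge c/6-7\eps.$$
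For small $\eps$ this contradicts (\ref{equiv}).

\smallskip
\emph{Step 1: localization.} Choose an atom of one of the $\sigma$-algebras on
which the martingale takes a value $u$ with $p_{j+1}(u)>1-\eps$. Choose
$\psi\in K_{j+1}$ with $e(u)=1-\langle\psi,u\rangle<\eps$. From now on we
consider the martingale only on this atom and from this time on, with the
conditional probability $P$. Its mean is $u$.

Take $s>j$ so large that $\psi$ is the $s$-th term of a $(j+1)$-chain and
\begin{equation}\label{schoice}
t_{j+1,s}(u)<\eps,\qquad\sum_{n>s}\frac1{b_n}<\eps.
\end{equation}
The bounded real martingales $(z_k(I))_k$, $I\in\cP_s$, converge in $L_1(P)$.
So $\int h_s(z_{k+1}-z_k)\,dP<c/3$ for some $k$. By (\ref{headtail}), one of
the two functions $z_k$, $z_{k+1}$, which we call $z$, satisfies
\begin{equation}\label{ztail}
\int t_{j,s}(z)\,dP\ge c/3.
\end{equation}
We regard $z$ as a function on a finite probability space whose points have
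positive measure. Note that $\int z\,dP=u$. Let $D\subset Y$ be the convex
hull of the values of $z$, and choose $L>s$ so that $t_{j,L}<\eps$ on $D$. We
use Lemma \ref{mass} with these $j$, $s$, $L$ and $\psi$.

Write
$$N_n=N_{j,n},\qquad\theta_n=N_n^{-2},\qquad\text{so that}\quad
N_{j+1,n}=N_n^8.$$
We have $p_{j+1}\le1$ on $D$. Any combination $\sum\pm\chi_I$ of $N_n^2$
distinct intervals of $\cP_n$ belongs to $K_{j+1}$. Therefore
\begin{equation}\label{heavy}
\#\{I\in\cP_n:|x(I)|>\theta_n\}\le N_n^2,\qquad x\in D.
\end{equation}

\smallskip
\emph{Step 2: sampling.} Let $\cG_s$ be the trivial partition of the
probability space. For $s<n\le L$ let $\cG_n$ be the partition generated by
the functions $\lfloor m_k^2\,z(I)\rfloor$, where $I\in\cP_k$ and $s<k\le n$.
These partitions are nested. Since $|z(I)|\le1$, (\ref{growth}) gives
$\#\cG_n\le b_{n+1}$.

For $G\in\cG_n$ let $z_G\in D$ be the mean of $z$ over $G$. If $n>s$, then
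$m_n\ge N_n$, and so
\begin{equation}\label{cell}
|z(\omega)(I)-z_G(I)|\le m_n^{-2}\le\theta_n,\qquad
\omega\in G\in\cG_n,\quad I\in\cP_n.
\end{equation}

We define random probability measures $Q_s,\dots,Q_L$, starting from $Q_s=P$.
Given $Q_{n-1}$, draw $N_n^6$ cells of $\cG_n$ independently, the cell $G$
having probability $Q_{n-1}(G)$. Let $Q_n$ be the average of the measures
$P(\,\cdot\,|\,G)$ over the cells drawn. The symbol $\E$ refers to these
drawings.

The density of $Q_{n-1}$ with respect to $P$ is $\cG_{n-1}$-measurable. Hence
the conditional expectation of $Q_n$, given the earlier drawings, is
$Q_{n-1}$. In particular $\E Q_L=P$. Also, for every $n$, the measure $Q_L$ is
concentrated on the union of the cells drawn at step $n$. Put
$$u_n=\int z\,dQ_n\in D,\qquad v=u_L.$$
Then $u_s=u$ and $\E v=u$.

Given the earlier drawings, $u_n(I)$ is an average of $N_n^6$ independent
variables with values in $[-1,1]$ and mean $u_{n-1}(I)$. The partitions
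$\cP_1,\dots,\cP_n$ contain at most $2m_n$ intervals in all. Hoeffding's lemma
and the usual bound for a maximum of subgaussian variables give
$$\E\max_{I\in\cP_1\cup\dots\cup\cP_n}|u_n(I)-u_{n-1}(I)|
\le\left(\frac{2\log(4m_n)}{N_n^6}\right)^{1/2}\le\theta_n.$$
The last inequality holds because $2\log(4m_n)\le3+2b_n^2\le N_n^2$. Summing
over the steps $n,\dots,L$, we obtain
\begin{equation}\label{noise}
\E\max_{I\in\cP_{n-1}\cup\cP_n}|v(I)-u_{n-1}(I)|\le2\theta_n,
\qquad s<n\le L.
\end{equation}

\smallskip
\emph{Step 3: $p_j(v-u)$ is small.} Put
$$\cU_n=\{I\in\cP_n:|z_G(I)|>\theta_n\text{ for some }G\in\cG_{n-1}\}.$$
By (\ref{heavy}), $\#\cU_n\le b_nN_n^2\le N_n^8$. So $\cU$ is a system, and it
does not depend on the drawings. The vector $u_{n-1}$ is a convex combination
of the $z_G$, $G\in\cG_{n-1}$. Hence $|u_{n-1}(I)|\le\theta_n$ for
$I\in\cP_n\setminus\cU_n$, and (\ref{noise}) yields
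$$\E\,r(v,\cU)\le\sum_{n>s}3N_n\theta_n<3\eps.$$
Next, $\E\,e(v)=e(u)<\eps$. By Lemma \ref{mass}a) and (\ref{schoice}),
$\E\,M(v,\cU)=M(u,\cU)<\eps$. Lemma \ref{mass}c) now gives
$$\E\,t_{j,s}(v)\le2\eps+4\eps+6\eps+\eps=13\eps.$$
Applying (\ref{noise}) with $n=s+1$, we get
$$\E\,h_s(v-u)\le2m_s\theta_{s+1}\le2/b_{s+1}<2\eps.$$
Finally $t_{j,s}(u)\le t_{j+1,s}(u)<\eps$. Thus $\E\,p_j(v-u)\le16\eps$ by
(\ref{headtail}).

\smallskip
\emph{Step 4: $p_{j+1}(v-u)$ is large.} For each point $\omega$ put
$$\cH_n(\omega)=\{I\in\cP_n:|z(\omega)(I)|>2\theta_n\}.$$
By (\ref{heavy}) this defines a system $\cH(\omega)$, and
$$r(z(\omega),\cH(\omega))\le\sum_{n>s}2N_n\theta_n<2\eps.$$
Apply Lemma \ref{mass}c) to $z(\omega)$ and $\cH(\omega)$, and integrate. By
(\ref{ztail}) and the equality $\int e(z)\,dP=e(u)$,
$$c/3\le2\int M(z,\cH)\,dP+4\eps+4\eps+\eps.$$
It follows that
\begin{equation}\label{meanmass}
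\int\bigl(M(z,\cH)-e(z)\bigr)\,dP\ge c/6-6\eps.
\end{equation}

Now consider the random family
$$\cW_n=\{I\in\cP_n:|z_G(I)|>\theta_n
\text{ for some cell $G$ drawn at step }n\}.$$
By (\ref{heavy}), $\#\cW_n\le N_n^6N_n^2=N_{j+1,n}$, so $\cW$ is a system. A
point $\omega$ in the support of $Q_L$ lies, for every $n$, in a cell drawn at
step $n$. Hence $\cH(\omega)\subset\cW$ by (\ref{cell}), and Lemma
\ref{mass}b) gives
$$M(v,\cW)=\int M(z,\cW)\,dQ_L\ge\int\bigl(M(z,\cH)-e(z)\bigr)\,dQ_L.$$
The last integrand does not depend on the drawings, and $\E Q_L=P$. So
$\E\,M(v,\cW)\ge c/6-6\eps$ by (\ref{meanmass}). By Lemma \ref{mass}a) and
(\ref{schoice}),
$$p_{j+1}(v-u)\ge M(v,\cW)-M(u,\cW)\ge M(v,\cW)-\eps.$$
Therefore $\E\,p_{j+1}(v-u)\ge c/6-7\eps$, as required. $\Box$

\bigskip
\emph{Proof of Theorem \ref{main}.} We first check that every $\Delta(\cX)$
has an equivalent Daugavet norm. The set
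$$A=\Bigl\{f\in V:f\ge0,\ \int f=1\Bigr\}$$
is convex and lies in the unit ball. Each $f\in A$ is, for all large $n$, a
convex combination of the functions $m_n\chi_I$, $I\in\cP_n$. So every slice
of $A$ contains such a function for all large $n$. Given slices $S_k$, we can
therefore choose $n_1<n_2<\dots$ and $I_k\in\cP_{n_k}$ such that
$a_k=m_{n_k}\chi_{I_k}\in S_k$.

Let $\alpha_1,\dots,\alpha_q$ be scalars. Consider the $1$-chain that at step
$n_k$, $k\le q$, resets its value on $I_k$ to the sign of $\alpha_k$, and
makes no other changes. Let $\varphi$ be its $n_q$-th term. Since
$m_{n+1}\ge8m_n$, the intervals $I_l$ with $l>k$ cover at most one seventh of
$I_k$. Hence $\alpha_k\langle\varphi,a_k\rangle\ge\frac57|\alpha_k|$, and by
(\ref{coord}),
$$\Bigl\|\sum\alpha_ka_k\Bigr\|\ge\frac12\,p_1\Bigl(\sum\alpha_ka_k\Bigr)
\ge\frac13\sum|\alpha_k|.$$
Thus (A) applies. The remaining assertions are isomorphic invariants, so we
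may verify them in the norm of $\cX$.

Call a subspace $Y\subset\Delta(\cX)$ \emph{large} if no $p_j$ is an
equivalent norm on it. By Proposition \ref{aux}, a subspace that is not large
has the RNP and the Schur property. If $Y$ is large, then by (\ref{coord}) it
contains, for every $j$, unit vectors $y$ with $\|R_jy\|$ arbitrarily small.

Let $Y$ and $Z$ be large subspaces, possibly equal. We can choose inductively
unit vectors $w_k$, lying in $Y$ for odd $k$ and in $Z$ for even $k$, and a
normalized block sequence $(x_k)$ in $\cX$, such that
$\|w_k-x_k\|<2^{-k-1}$. The decomposition is bimonotone, so
$$\Bigl\|\sum\alpha_k(w_k-x_k)\Bigr\|\le\frac12\max|\alpha_k|
\le\frac12\Bigl\|\sum\alpha_kx_k\Bigr\|.$$
Hence $(w_k)$ is a basic sequence equivalent to $(x_k)$.

Take for $\cX$ the space given by (B), and let $X$ be $\Delta(\cX)$ with an
equivalent Daugavet norm. Then the closed span of $(w_k)$ is HI. The case
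$Y=Z$ gives (ii). If two large subspaces $Y$ and $Z$ formed a direct sum, so
would the closed spans of $(w_{2k-1})$ and $(w_{2k})$. This is impossible in
an HI space, and (i) follows.

Finally, take for $\cX$ the $F$-sum of the spaces $X_j$, and let $X_F$ be
$\Delta(\cX)$ with an equivalent Daugavet norm. Then $(x_k)$ is equivalent to
the unit vector basis of $F$, so every large subspace contains a copy of $F$.
$\Box$

\bigskip
Daugavet spaces fail the RNP. So $X$ contains no direct sum of two spaces
isomorphic to Daugavet spaces, and neither $X$ nor any $X_F$ contains a copy
of a Daugavet space with the Schur property. The second question of the
introduction is answered by the following corollary.

\begin{corollary}
A space without the RNP embeds isomorphically into at most one of the spaces
$X_{\ell_p}$, $1<p<\infty$. Consequently, for every family of fewer than
continuum many spaces without the RNP, there is a separable Daugavet space
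that contains no member of the family.
\end{corollary}

\emph{Proof.} Suppose that $Y$ fails the RNP and embeds into both $X_{\ell_p}$
and $X_{\ell_q}$. By Theorem \ref{main}, $Y$ contains $\ell_p$. So $\ell_p$
embeds into $X_{\ell_q}$. As $\ell_p$ fails the Schur property, it must
contain $\ell_q$, and hence $p=q$. $\Box$

\bigskip
On $L_1$, every nontrivial band projection $P$ has $\|P\|=\|Id-P\|=1$, so both
$-P$ and $P-Id$ fail (\ref{DE}). This cannot happen on any Daugavet space that
embeds into $X$.

\begin{corollary}
Let $Y$ be a Daugavet space isomorphic to a subspace of $X$, and let $P$ be a
bounded projection on $Y$. Then all scalar multiples of $P$, or all scalar
multiples of $Id-P$, satisfy \emph{(\ref{DE})}. In particular
$$\bigl|\,\|Id-P\|-\|P\|\,\bigr|=1.$$
\end{corollary}

\emph{Proof.} By Theorem \ref{main}, one of the projections $P$ and $Id-P$ has
a range with the RNP. Call it $P_0$. On a Daugavet space, (\ref{DE}) holds for
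every operator $T$ such that the closure of $T(B_Y)$ is a Radon--Nikod\'ym set
\cite[Theorem 2.3]{KSSW}. This applies to all multiples of $P_0$, and the
choice $T=-P_0$ gives $\|Id-P_0\|=1+\|P_0\|$. $\Box$

\begin{thebibliography}{99}

\bibitem{AF} S. A. Argyros and V. Felouzis, \emph{Interpolating hereditarily
indecomposable Banach spaces}, J. Amer. Math. Soc. 13 (2000), 243--294;
arXiv:math/9712277.

\bibitem{BL} Y. Benyamini and J. Lindenstrauss, \emph{Geometric Nonlinear
Functional Analysis, Vol. 1}, Amer. Math. Soc., 2000.

\bibitem{BR} J. Bourgain and H. P. Rosenthal, \emph{Martingales valued in
certain subspaces of $L^1$}, Israel J. Math. 37 (1980), 54--75.

\bibitem{DFJP} W. J. Davis, T. Figiel, W. B. Johnson and A. Pe\l czy\'nski,
\emph{Factoring weakly compact operators}, J. Funct. Anal. 17 (1974),
311--327.

\bibitem{GM} W. T. Gowers and B. Maurey, \emph{The unconditional basic
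sequence problem}, J. Amer. Math. Soc. 6 (1993), 851--874.

\bibitem{Ham} S. Hamad, \emph{A selection criterion for Daugavet renormings},
arXiv:2612.37719 (2026).

\bibitem{KSSW} V. Kadets, R. Shvidkoy, G. Sirotkin and D. Werner, \emph{Banach
spaces with the Daugavet property}, Trans. Amer. Math. Soc. 352 (2000),
855--873.

\bibitem{KW} V. Kadets and D. Werner, \emph{A Banach space with the Schur and
the Daugavet property}, Proc. Amer. Math. Soc. 132 (2004), 1765--1773.

\bibitem{Kos} P. Koszmider, \emph{Banach spaces of continuous functions with
few operators}, Math. Ann. 330 (2004), 151--183.

\bibitem{LT} J. Lopez-Abad and S. Todorcevic, \emph{A $c_0$-saturated Banach
space with no long unconditional basic sequences}, arXiv:math/0610562.

\bibitem{Shv1} R. V. Shvidkoy, \emph{The largest linear space of operators
satisfying the Daugavet equation in $L_1$}, arXiv preprint, March 1999.

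\end{thebibliography}

\end{document}
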